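\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Xs}{\mathcal X^s}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\ind}[1]{\mathbb I_{\{#1\}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{A short proof of metastability for the Potts model\\ with negative external magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the ferromagnetic $q$-state Potts model on a two-dimensional torus, with an external field that penalizes one spin value, under Metropolis dynamics at low temperature. We give a short, self-contained proof of the results of Bet, Gallo and Nardi on the metastable state, the transition time and its prefactor, the minimal gates, the mixing time and the spectral gap. The known proof classifies all local minima of the energy. We replace the classification by a single construction: copy the column of least energy over all other columns, then do the same with the rows. If each copy is started at the right site, the energy never exceeds its initial value by more than $2$. This works for any number of spins and any external fields. We also correct the normalization of the prefactor and the range of validity of the mixing time estimate.
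\end{abstract}

\section{Introduction}

A spin system at low temperature can spend a very long time near a configuration that does not minimize its energy, and then move abruptly to one that does. To describe this metastable behavior one has to find the state in which the system is trapped, the time needed to escape, and the critical configurations crossed on the way. Each of these tasks requires knowing that the energy landscape has no other deep trap. When there are more than two spin values, this is often the longest part of the proof.

This paper concerns the $q$-state Potts model on a fixed torus, with a field that penalizes the spin $1$. Bet, Gallo and Nardi \cite{BGNneg} proved that the constant configuration $\one$ is the only metastable state, and that the system leaves it after an asymptotically exponential time by forming a critical droplet of one of the other spins. To exclude other traps, they list the stable patterns formed by a site and its four neighbors, assemble these patterns into all local minima and stable plateaux, and construct an escape path for each resulting family. Our aim is to prove their theorems without any such list.

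The argument has three ingredients.

The first, and the main new one, is a descent from an \emph{arbitrary} configuration to a constant one. We overwrite the columns, one after another, with copies of the column of least energy. A completed copy does not raise the energy. An incomplete copy might, but columns are cycles, and the starting site can be chosen so that the only cost is one edge at each end of the copied arc. Repeating this with the rows gives a constant configuration.

The second is an explicit set of configurations that contains $\one$ and can be left at or below the critical energy only through a critical droplet. It gives the lower bound on the barrier and the gate together.

The third is Kirchhoff's law for the Green function. Applied to the same set, it gives the prefactor, and the exponential law then follows by comparison with a geometric random variable.

We recover Theorems 3.1--3.7, Proposition 3.2 and Corollary 3.1 of \cite{BGNneg}, in the numbering of the arXiv version and under the same hypotheses. Two of those statements need a correction, explained in Remarks \ref{rem:mix} and \ref{rem:pref}. The description of the tube of typical trajectories in \cite{BGNneg} is a separate result, on which none of these depends, and we do not treat it. The only results we quote without proof are two textbook facts on reversible chains, stated in Subsection \ref{sub:mix}.

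\paragraph{Literature on the Potts model}
The model without field is studied in \cite{NZ,BGNzero,KS}. The closest precursor of our descent is the expansion algorithm of Nardi and Zocca \cite{NZ}, also used in \cite{BGNneg}, which spreads a \emph{constant} column over the torus at cost at most $2$. We remove the requirement that the column be constant. The estimate of the energy by counting non-constant rows and columns is also taken from \cite{NZ}. Positive field is treated in \cite{BGNpos}. For three spins, general couplings are treated in \cite{BGK} and three distinct fields in \cite{Ahn}. These two papers compare the model with the Ising model through projections, but still bound the depth of the traps by a case analysis, and Ahn \cite{Ahn} names this step as the obstacle to $q\ge4$. Proposition \ref{prop:descent} below bounds the depth for every $q$ and all fields.

\paragraph{Literature on metastability}
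The critical droplet and its energy are those found by Neves and Schonmann \cite{NS} for the Ising model. Growing rectangles, and searching for the cheapest exits from a set of subcritical configurations, are standard devices of the pathwise approach \cite{MNOS,OV,CN,NZB}. The use of electrical networks for sharp asymptotics comes from the potential-theoretic approach \cite{BEGK,BdH}, and our count of critical droplets is that of Bovier and Manzo \cite{BM}. The spectral gap estimate follows Holley and Stroock \cite{HS}. The choice of the starting site in a column is the classical cycle lemma, which goes back to \cite{DM} and is also known as the gas station puzzle. We are not aware of an earlier use of it to bound stability levels.

\paragraph{Outline}
Section \ref{sec:model} defines the model and Section \ref{sec:results} states the results. The energy landscape is analyzed in Section \ref{sec:landscape} and the gates in Section \ref{sec:gates}. Section \ref{sec:times} contains the probabilistic estimates.

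\section{Model description}\label{sec:model}

Let $\Lambda=\mathbb Z_K\times\mathbb Z_L$ be the discrete torus with its nearest-neighbor edges. It has $K$ rows of length $L$ and $L$ columns of length $K$; we call both \emph{lines}. Let $S=\{1,\dots,q\}$ with $q\ge3$, and let $\X=S^\Lambda$. The constant configurations are denoted by $\one,\dots,\mathbf q$.

For $\sigma\in\X$, let $D(\sigma)$ be the number of \emph{disagreeing edges}, that is, edges whose endpoints have different spins. Let $A(\sigma):=\{v\in\Lambda:\sigma(v)\ne1\}$. The energy is
\begin{equation}\label{eq:H}
H(\sigma):=D(\sigma)-h|A(\sigma)|.
\end{equation}
This is the Hamiltonian of \cite{BGNneg}, shifted by a constant so that $H(\one)=0$. Its set of global minima, the \emph{stable states}, is clearly $\Xs=\{\mathbf 2,\dots,\mathbf q\}$.

Two configurations are \emph{neighbors} if they differ at exactly one site. The Metropolis chain $(X_t)_{t\ge0}$ at inverse temperature $\beta>0$ jumps from $\sigma$ to a neighbor $\eta$ with probability
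\begin{equation}
P(\sigma,\eta):=\kappa\, e^{-\beta[H(\eta)-H(\sigma)]^+},\qquad \kappa:=\frac1{q|\Lambda|},
\end{equation}
and otherwise stays at $\sigma$. It is irreducible, and reversible with respect to the Gibbs measure $\mu(\sigma)=e^{-\beta H(\sigma)}/Z$. For $B\subseteq\X$ we write $\tau_B^\sigma:=\min\{t\ge1:X_t\in B\}$ for the chain started at $\sigma$.

\section{Main results}\label{sec:results}

The following hypotheses, which are those of \cite{BGNneg}, are in force throughout.

\begin{assumption}
We have $0<h<1$, $2/h\notin\mathbb N$ and $L\ge K\ge3\ell$, where $\ell:=\lceil2/h\rceil$.
\end{assumption}

In particular,
\begin{equation}\label{eq:ell}
\ell\ge3,\qquad h(\ell-1)<2<h\ell .
\end{equation}
The two barriers of the model will be
\begin{equation}
\Gamma:=4\ell-h\bigl(\ell(\ell-1)+1\bigr),\qquad \Gamma':=2K+2 .
\end{equation}
By \eqref{eq:ell} we have $2\ell-1<\Gamma<4\ell$, so $2<\Gamma<\Gamma'$. Limits and $o(1)$ terms refer to $\beta\to\infty$. The letter $C$ denotes positive constants that do not depend on $\beta$.

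\subsection{Energy landscape}

A \emph{path} is a finite sequence of configurations in which consecutive terms are equal or neighbors. Its \emph{height} is the largest energy along it. The \emph{communication height} $\Phi(\sigma,\eta)$ is the least height of a path from $\sigma$ to $\eta$, and $\Phi(\sigma,B):=\min_{\eta\in B}\Phi(\sigma,\eta)$. The \emph{stability level} of $\sigma\notin\Xs$ is
\[
V_\sigma:=\Phi\bigl(\sigma,\{\eta:H(\eta)<H(\sigma)\}\bigr)-H(\sigma).
\]
The set $\X^m$ of \emph{metastable states} consists of the maximizers of $V_\sigma$ over $\X\setminus\Xs$.

\begin{theorem}[The metastable state]\label{thm:meta}
We have $\X^m=\{\one\}$ and $V_\one=\Phi(\one,\Xs)=\Gamma$. Every non-constant configuration $\sigma$ has $V_\sigma\le2$.
\end{theorem}

The last assertion does not depend on the form of the field, and we prove it in general.

\begin{proposition}[Descent to a constant configuration]\label{prop:descent}
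Let $\varphi:S\to\mathbb R$ be arbitrary and put $H_\varphi(\sigma):=D(\sigma)+\sum_{v}\varphi(\sigma(v))$. From every non-constant $\sigma$ there is a path, along which $H_\varphi\le H_\varphi(\sigma)+2$, to a constant configuration $\eta$ with $H_\varphi(\eta)<H_\varphi(\sigma)$.
\end{proposition}

\begin{theorem}[Recurrence]\label{thm:rec}
For every $\epsilon>0$, every $\sigma\in\X$ and all large $\beta$,
\[
\Prob\bigl(\tau^\sigma_{\{\one,\dots,\mathbf q\}}>e^{\beta(2+\epsilon)}\bigr)\le\exp\bigl(-e^{\beta\epsilon/2}\bigr).
\]
\end{theorem}

For a non-empty $B\subsetneq\X$, the \emph{maximal depth} of $\X\setminus B$ is
\[
\widetilde\Gamma(\X\setminus B):=\max_{\sigma\notin B}\,[\Phi(\sigma,B)-H(\sigma)].
\]

\begin{theorem}[Comparison of the barriers]\label{thm:comp}
For distinct $\br,\bs\in\Xs$,
\[
\Phi(\br,\bs)-H(\br)=\Gamma'>\Gamma,\qquad \Phi(\br,\bs)<\Phi(\one,\Xs).
\]
Moreover, $\widetilde\Gamma(\X\setminus\{\bs\})=\Gamma'$ and $\widetilde\Gamma(\X\setminus\Xs)=\Gamma$.
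\end{theorem}

\subsection{Transition times and mixing time}

Let $\rho_\beta$ be the spectral gap, that is, one minus the second largest eigenvalue of $P$. Let $t^{\rm mix}_\beta(\epsilon)$ be the least $t$ such that $\|P^t(\sigma,\cdot)-\mu\|_{\rm TV}\le\epsilon$ for all $\sigma$. Put $\epsilon_q:=1-\frac1{q-1}$, so that $\epsilon_q\ge\frac12$.

\begin{theorem}[Asymptotics of the transition times and of the mixing time]\label{thm:time}
Let $\bs\in\Xs$ and $\delta>0$. Then:
\begin{itemize}
\item[\rm(a)] $\Prob\bigl(e^{\beta(\Gamma-\delta)}<\tau^\one_{\Xs}<e^{\beta(\Gamma+\delta)}\bigr)\to1$;
\item[\rm(b)] $\Prob\bigl(e^{\beta(\Gamma-\delta)}<\tau^\one_{\bs}<e^{\beta(\Gamma'+\delta)}\bigr)\to1$;
\item[\rm(c)] $\beta^{-1}\log\E\tau^\one_{\Xs}\to\Gamma$;
\item[\rm(d)] $\tau^\one_{\Xs}/\E\tau^\one_{\Xs}$ converges in distribution to ${\rm Exp}(1)$;
\item[\rm(e)] $C^{-1}e^{-\beta\Gamma'}\le\rho_\beta\le Ce^{-\beta\Gamma'}$ for all $\beta>0$, and
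\[
\beta^{-1}\log t^{\rm mix}_\beta(\epsilon)\to
\begin{cases}\Gamma'&\text{if }0<\epsilon<\epsilon_q,\\ \Gamma&\text{if }\epsilon_q<\epsilon<1.\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:mix}
In \cite[Theorem 3.4(e)]{BGNneg} the limit $\Gamma'$ is stated for all $\epsilon\in(0,1)$. The second case of (e) shows that a restriction is necessary: a chain that has reached one stable state is already at distance about $\epsilon_q$ from equilibrium. We make no claim at the single value $\epsilon=\epsilon_q$.
\end{remark}

\subsection{Minimal gates}

Let $B$ be $\Xs$ or a single stable state. A path from $\one$ to $B$ is \emph{optimal} if its height is $\Phi(\one,B)$. A \emph{saddle} is a configuration of energy $\Phi(\one,B)$ on an optimal path. A \emph{gate} is a set of saddles that meets every optimal path, and it is \emph{minimal} if no proper subset is a gate.

We use three families of configurations. Rectangles may have any position and either orientation.
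\begin{itemize}
\item[-] $\mathcal P$: all spins are $1$, except on an $(\ell-1)\times\ell$ rectangle, where they have a common value $s\ne1$.
\item[-] $\W$: the spin $s$ is also given to one site adjacent to a long side of the rectangle. We call this site the \emph{protuberance}.
\item[-] $\mathcal Q$: the spin $s$ is instead given to two consecutive sites adjacent to a long side.
\end{itemize}
The energies on $\mathcal P$, $\W$ and $\mathcal Q$ are $\Gamma-(2-h)$, $\Gamma$ and $\Gamma-h$, respectively.

\begin{theorem}[The minimal gate]\label{thm:gate}
Let $B=\Xs$, or $B=\{\bs\}$ with $\bs\in\Xs$. Then $\W$ is the only minimal gate for the transition from $\one$ to $B$, and $\Prob(\tau^\one_\W<\tau^\one_B)\to1$.
\end{theorem}

\subsection{Sharp estimate on the mean transition time}

\begin{theorem}[The prefactor]\label{thm:pref}
Let $\Theta:=\frac43(2\ell-1)(q-1)|\Lambda|$. Then
\[
\lim_{\beta\to\infty}e^{-\beta\Gamma}\,\E\tau^\one_{\Xs}=\frac1{\kappa\Theta}=\frac{3q}{4(2\ell-1)(q-1)} .
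\]
\end{theorem}

\begin{remark}\label{rem:pref}
The constant given in \cite[Theorem 3.7]{BGNneg} is $1/\Theta$. This is the prefactor for the continuous-time chain with rates $e^{-\beta[H(\eta)-H(\sigma)]^+}$, whose mean hitting times are $\kappa$ times ours. For the discrete-time chain defined there and here, the factor $1/\kappa=q|\Lambda|$ must be included.
\end{remark}

\section{Energy landscape analysis}\label{sec:landscape}

\subsection{Copying columns and rows}

The spins of a column form a cyclic word $x\in S^{\mathbb Z_K}$. Define its energy by
\[
\psi(x):=\sum_{i\in\mathbb Z_K}\psi_i(x),\qquad \psi_i(x):=\varphi(x_i)+\ind{x_i\ne x_{i+1}} .
\]
If the columns of $\sigma$ are $\sigma_0,\dots,\sigma_{L-1}$, then
\begin{equation}\label{eq:split}
H_\varphi(\sigma)=\sum_{j}\psi(\sigma_j)+D_{\rm hor}(\sigma),
\end{equation}
where $D_{\rm hor}$ counts the horizontal disagreeing edges. Similarly, $D_{\rm ver}$ counts the vertical ones.

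\begin{lemma}[Copying a column]\label{lem:copy}
Suppose that two adjacent columns of $\sigma$ carry words $x$ and $y$ with $\psi(x)\le\psi(y)$. Then $y$ can be overwritten with $x$, one site at a time, so that $H_\varphi\le H_\varphi(\sigma)+2$ throughout and $H_\varphi\le H_\varphi(\sigma)$ at the end.
\end{lemma}

\begin{proof}
Whatever the order of the updates, $D_{\rm hor}$ never increases. Indeed, when a spin changes from $y_i$ to $x_i\ne y_i$, its horizontal edge towards the column $x$ stops disagreeing, and it has only one other horizontal edge. By \eqref{eq:split}, it remains to control $\psi$ on the column being overwritten.

Let $g_i:=\psi_i(x)-\psi_i(y)$, extended periodically to all $i\ge0$, and let $p_n:=g_0+\dots+g_{n-1}$. Since $p_{n+K}-p_n=\psi(x)-\psi(y)\le0$, the sequence $(p_n)_{n\ge0}$ attains its maximum at some $m\in\{0,\dots,K-1\}$. Hence
\begin{equation}\label{eq:cycle}
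g_m+\dots+g_{m+k-1}=p_{m+k}-p_m\le0\qquad\text{for all }k\ge1 .
\end{equation}
Update the sites in the order $m,m+1,\dots,m+K-1$, and let $z$ be the word obtained after $k$ updates, where $0<k<K$. Then $\psi_i(z)=\psi_i(x)$ at the updated sites and $\psi_i(z)=\psi_i(y)$ at the other sites, except at $i=m+k-1$ and $i=m-1$. At each of these two sites only the edge term can differ, and it does so by at most $1$. By \eqref{eq:cycle},
\[
\psi(z)\le\psi(y)+(g_m+\dots+g_{m+k-1})+2\le\psi(y)+2 .
\]
After $K$ updates the word is $x$, and $\psi(x)\le\psi(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Number the columns cyclically so that $x:=\sigma_0$ minimizes $\psi$ among them. Use Lemma \ref{lem:copy} to copy $x$ onto column $1$, then onto column $2$, and so on. Each copy starts at energy at most $H_\varphi(\sigma)$, so the energy never exceeds $H_\varphi(\sigma)+2$. We reach a configuration $\sigma'$ whose columns all equal $x$, and by \eqref{eq:split},
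\[
H_\varphi(\sigma')=L\psi(x)\le H_\varphi(\sigma)-D_{\rm hor}(\sigma).
\]
Every row of $\sigma'$ is constant. Apply the same procedure to $\sigma'$, with rows in place of columns. The energy stays at most $H_\varphi(\sigma')+2$, and we reach a constant configuration $\eta$ with
\[
H_\varphi(\eta)\le H_\varphi(\sigma')-D_{\rm ver}(\sigma').
\]
Since $\sigma$ is not constant, either $D_{\rm hor}(\sigma)>0$, or else $\sigma'=\sigma$ and $D_{\rm ver}(\sigma')>0$. In both cases $H_\varphi(\eta)<H_\varphi(\sigma)$.
\end{proof}

From now on we work with the energy \eqref{eq:H}, which is $H_\varphi$ for $\varphi(s)=-h\ind{s\ne1}$.

\subsection{Disagreeing edges and mixed lines}

For $U\subseteq\Lambda$, let $\partial U$ be the set of edges with exactly one endpoint in $U$. A line is \emph{mixed} if it meets both $U$ and $\Lambda\setminus U$. Lines are cycles, and they partition the edges. Hence $|\partial U|$ is even, and it is at least twice the number of mixed lines.

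\begin{lemma}\label{lem:lines}
If $|\partial U|\le2K$, then one of the following holds:
\begin{itemize}
\item[\rm(i)] $|\partial U|=2K$ and $K$ divides $|U|$;
\item[\rm(ii)] $U$ or $\Lambda\setminus U$ is contained in a product $I\times J$ with $2(|I|+|J|)\le|\partial U|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ and $J$ index the mixed rows and the mixed columns, so that $2(|I|+|J|)\le|\partial U|\le2K$. If all rows are mixed, then $|\partial U|=2K$ and $J=\varnothing$. Thus $U$ is a union of columns, and (i) holds. If all columns are mixed, then $L=K$ and the same argument applies.

Otherwise there are an unmixed row and an unmixed column. Every row crosses every column, so the unmixed lines all lie in the same one of the two sets $U$ and $\Lambda\setminus U$. The other set is contained in $I\times J$.
\end{proof}

\subsection{The barrier of the metastable state}

\begin{lemma}[Growing rectangles]\label{lem:grow}
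We have $\Phi(\one,\sigma)<\Gamma$ for $\sigma\in\mathcal P$, and $\Phi(\sigma,\Xs)<\Gamma$ for $\sigma\in\mathcal Q$. Consequently, every $w\in\W$ lies on a path from $\one$ to $\Xs$ on which all other configurations have energy below $\Gamma$.
\end{lemma}

\begin{proof}
We use only the spin $1$ and the spin $s$ of the droplet. Put $F(a,b):=2(a+b)-hab$, so that $\Gamma=F(\ell-1,\ell)+2-h$. By \eqref{eq:ell}, the increment $F(a+1,b)-F(a,b)=2-hb$ is positive for $b\le\ell-1$ and negative for $b\ge\ell$. As $F$ is symmetric,
\begin{equation}\label{eq:F}
F(a,b)<F(\ell-1,\ell)\qquad\text{if }a,b\le\ell-1\ \text{ or }\ a,b\ge\ell .
\end{equation}
We enlarge an $a\times b$ rectangle of spins $s$ by filling the segment adjacent to one side, from one end to the other. After each step there are at most $2(a+b)+2$ disagreeing edges, since wrapping around the torus can only remove some. There are also at least $ab+1$ spins $s$. So the energy is at most $F(a,b)+2-h$, which is below $\Gamma$ in both cases of \eqref{eq:F}.

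Any $\sigma\in\mathcal P$ is reached from $\one$ by creating a $1\times1$ rectangle, enlarging it to an $(\ell-1)\times(\ell-1)$ square, and enlarging once more. From $\sigma\in\mathcal Q$, complete the partial segment. Each step lowers the energy by $h$, and we obtain an $\ell\times\ell$ square, which we enlarge until it covers $\Lambda$. The last assertion holds because $w$ has a neighbor in $\mathcal P$ and a neighbor in $\mathcal Q$.
\end{proof}

For the lower bound, put $n:=\ell(\ell-1)$ and define
\[
\mathcal A:=\bigl\{\sigma:\ |A(\sigma)|\le n,\ \text{ or $A(\sigma)$ is contained in an $(\ell-1)\times(\ell+1)$ rectangle}\bigr\}.
\]
This set contains $\one$ and $\mathcal P$, and it is disjoint from $\W$ and $\Xs$.

\begin{lemma}[The exits from $\mathcal A$]\label{lem:cut}
Let $\sigma\in\mathcal A$ and $\eta\notin\mathcal A$ be neighbors with $H(\sigma),H(\eta)\le\Gamma$. Then $\sigma\in\mathcal P$ and $\eta\in\W$.
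\end{lemma}

\begin{proof}
Write $A:=A(\sigma)$. The condition defining $\mathcal A$ is preserved when $A(\cdot)$ shrinks. Hence $A(\eta)=A\cup\{v\}$ for a site $v\notin A$, and $|A|\ge n$.

\emph{Step 1: $|A|=n$.} Suppose that $|A|>n$. Then $A$ lies in an $(\ell-1)\times(\ell+1)$ rectangle $R$, and $v\notin R$. Deleting a line from $R$ leaves at most $n$ sites, so $A$ meets all $2\ell$ lines through $R$. Thus $A(\eta)$ meets at least $2\ell+1$ lines. These lines are mixed, since each contains at most $\ell+2<K$ sites of $A(\eta)$. As $|A(\eta)|\le\ell^2$, we get the contradiction
\[
H(\eta)\ge4\ell+2-h\ell^2=\Gamma+2-h(\ell-1)>\Gamma .
\]

\emph{Step 2: $\sigma\in\mathcal P$.} We have $D(\sigma)\le\Gamma+hn=4\ell-h$, so
\begin{equation}\label{eq:D}
|\partial A|\le D(\sigma)\le4\ell-1<2K .
\end{equation}
By Lemma \ref{lem:lines}, $A$ or its complement lies in a product $I\times J$ with $|I|+|J|\le2\ell-1$. Such a product has at most $n$ sites, with equality only if $\{|I|,|J|\}=\{\ell-1,\ell\}$. The complement of $A$ has more than $n$ sites, so $A=I\times J$ with these sizes.

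The $2\ell-1$ mixed lines already account for $4\ell-2$ disagreeing edges, and \eqref{eq:D} allows at most one more. Hence $I$ and $J$ are arcs, because otherwise some line would contain four edges of $\partial A$. So $A$ is a rectangle, with at most one disagreeing edge inside it. Every edge inside $A$ lies on a $4$-cycle inside $A$, and a cycle cannot have exactly one disagreeing edge. Therefore $\sigma$ has a constant value $s$ on $A$.

\emph{Step 3: $\eta\in\W$.} Now $H(\sigma)=\Gamma-(2-h)$, and $v$ has at most one neighbor in $A$. Changing the spin at $v$ costs $2-h$ if $v$ is adjacent to $A$ and receives the spin $s$, and at least $3-h$ otherwise. So the first case occurs. If $v$ were adjacent to a short side, $\eta$ would belong to $\mathcal A$. Hence $v$ is adjacent to a long side.
\end{proof}

\subsection{Communication height between stable configurations}

\begin{lemma}\label{lem:stable}
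For distinct $\br,\bs\in\Xs$ we have $\Phi(\br,\bs)=H(\bs)+\Gamma'$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $H(\sigma)-H(\bs)\ge D(\sigma)$, with equality if $\sigma$ has no spin $1$.

Starting from $\br$, fill consecutive columns with the spin $s$, each from one end to the other. At any time each row has at most two disagreeing edges, and all columns together have at most two. This gives the upper bound.

Conversely, any path from $\br$ to $\bs$ visits a configuration $\sigma$ in which the set $U$ of sites with spin $s$ has exactly $K\lfloor L/2\rfloor+1$ elements. This number is not divisible by $K$. Both $U$ and its complement have more than $K^2/4$ sites, whereas $|I||J|\le K^2/4$ when $|I|+|J|\le K$. So Lemma \ref{lem:lines} gives $|\partial U|>2K$. By parity, $D(\sigma)\ge|\partial U|\ge2K+2$.
\end{proof}

\subsection{Energy landscape: proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
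Proposition \ref{prop:descent} gives $V_\sigma\le2$ for non-constant $\sigma$. Lemma \ref{lem:grow} gives $\Phi(\one,\Xs)\le\Gamma$. A path from $\one$ to $\Xs$ must leave $\mathcal A$, so by Lemma \ref{lem:cut} it exceeds the energy $\Gamma$ or visits $\W$. Hence $\Phi(\one,\Xs)=\Gamma$, and $V_\one\le\Gamma$.

A constant configuration of negative energy is stable, so Proposition \ref{prop:descent} also gives
\begin{equation}\label{eq:low}
\Phi(\sigma,\Xs)\le H(\sigma)+2<\Gamma\qquad\text{whenever }H(\sigma)\le0\text{ and }\sigma\ne\one .
\end{equation}
For such $\sigma$ we must have $\Phi(\one,\sigma)\ge\Gamma$, since otherwise $\Phi(\one,\Xs)<\Gamma$. Thus $V_\one=\Gamma>2$ and $\X^m=\{\one\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The first identity is Lemma \ref{lem:stable}. Since $hL\ge3h\ell>6$,
\[
\Phi(\br,\bs)=2K+2-hKL<0<\Gamma .
\]
In particular, $\Phi(\one,\bs)=\Gamma$.

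Every $\sigma$ is joined, at height at most $H(\sigma)+2$, to a constant $\eta$ with $H(\eta)\le H(\sigma)$. Every constant $\eta$ satisfies $\Phi(\eta,\bs)\le H(\eta)+\Gamma'$ and $\Phi(\eta,\Xs)\le H(\eta)+\Gamma$. As $2<\Gamma<\Gamma'$, the same two inequalities hold for $\sigma$. They are equalities for $\sigma=\br$ and $\sigma=\one$, respectively.
\end{proof}

\section{Minimal gates}\label{sec:gates}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:gate}]
We have $\Phi(\one,B)=\Gamma$, so every optimal path meets $\W$ by Lemma \ref{lem:cut}. Fix $w\in\W$ and take the path through $w$ given by Lemma \ref{lem:grow}. If it ends at a stable state outside $B$, extend it to $B$ below the energy $\Gamma$, using Theorem \ref{thm:comp}. We obtain an optimal path whose only saddle is $w$, so every gate contains $w$. Thus $\W$ is a gate and is contained in every gate.
\end{proof}

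The second assertion is proved in Subsection \ref{sub:pref}. For the prefactor we also need the neighbors of the gate. For $w\in\W$, let $\nu(w):=1$ if the protuberance is at an end of the long side, and $\nu(w):=2$ otherwise.

\begin{lemma}\label{lem:nbrs}
Each $w\in\W$ has one neighbor in $\mathcal P$ and $\nu(w)$ neighbors in $\mathcal Q$. All its other neighbors have energy above $\Gamma$. Moreover,
\[
\sum_{w\in\W}\frac{\nu(w)}{1+\nu(w)}=\Theta .
\]
\end{lemma}

\begin{proof}
Let $s$ be the spin of the droplet. Turning the protuberance into $1$ leads to $\mathcal P$, and any other change there costs $1$. A site of the rectangle has at least two neighbors with spin $s$, so any change there costs at least $h$. A site with spin $1$ has at most two neighbors with spin $s$, and it has two only if it is one of the $\nu(w)$ sites next to the protuberance along the side. Giving such a site the spin $s$ leads to $\mathcal Q$. Any other change of a spin $1$ costs at least $2-h$.

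There are $2(q-1)|\Lambda|$ configurations in $\mathcal P$. Each has four positions for the protuberance with $\nu=1$ and $2(\ell-2)$ positions with $\nu=2$. The sum therefore equals
\[
2(q-1)|\Lambda|\Bigl(4\cdot\frac12+2(\ell-2)\cdot\frac23\Bigr)=\Theta.\qedhere
\]
\end{proof}

\section{Estimates on the transition times}\label{sec:times}

\subsection{The Green function and recurrence}

The facts in this subsection are standard for electrical networks; see \cite[Chapter 9]{LP} and \cite{BdH}. We include the short proofs. Define the symmetric conductances $c(\sigma,\eta):=e^{-\beta H(\sigma)}P(\sigma,\eta)$. For neighbors,
\begin{equation}\label{eq:c}
c(\sigma,\eta)=\kappa\, e^{-\beta\max\{H(\sigma),H(\eta)\}} .
\end{equation}
Fix a non-empty set $B$ and a starting point $\xi\notin B$. Let $G(\sigma)$ be the expected number of times $0\le t<\tau^\xi_B$ at which $X_t=\sigma$, and put $u(\sigma):=e^{\beta H(\sigma)}G(\sigma)$. Thus $u\ge0$, and $u=0$ on $B$.

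\begin{lemma}\label{lem:green}
For every $\mathcal U\subseteq\X\setminus B$,
\begin{equation}\label{eq:flux}
\sum_{\sigma\in\mathcal U,\ \eta\notin\mathcal U}c(\sigma,\eta)\,[u(\sigma)-u(\eta)]=\ind{\xi\in\mathcal U}.
\end{equation}
Moreover, $u\le u(\xi)$, and for all $\sigma,\eta\in\X$,
\begin{equation}\label{eq:osc}
|u(\sigma)-u(\eta)|\le Ce^{\beta\Phi(\sigma,\eta)} .
\end{equation}
Finally,
\begin{equation}\label{eq:mean}
\E\tau^\xi_B\le Ce^{\beta\widetilde\Gamma(\X\setminus B)} .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\notin B$ we have $G(\sigma)=\ind{\sigma=\xi}+\sum_\eta G(\eta)P(\eta,\sigma)$. By the symmetry of $c$, this is \eqref{eq:flux} for $\mathcal U=\{\sigma\}$. Summing over $\sigma\in\mathcal U$ gives the general case, since the terms inside $\mathcal U$ cancel.

Take $\mathcal U=\{u>a\}$ with $a\ge0$. All terms in \eqref{eq:flux} are then non-negative. For $a=u(\xi)$ their sum is $0$, so $\mathcal U$ is empty by irreducibility. If $u(\sigma)>u(\eta)$, the choice $a=u(\eta)$ gives $c(\sigma,\eta)[u(\sigma)-u(\eta)]\le1$. Dividing by the conductance \eqref{eq:c} and summing along a self-avoiding path of least height gives \eqref{eq:osc}.

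In particular $u(\sigma)\le Ce^{\beta\Phi(\sigma,B)}$. Now \eqref{eq:mean} follows from $\E\tau_B^\xi=\sum_{\sigma\notin B}e^{-\beta H(\sigma)}u(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $B=\{\one,\dots,\mathbf q\}$. Proposition \ref{prop:descent} gives $\widetilde\Gamma(\X\setminus B)\le2$. So \eqref{eq:mean} gives $\E\tau^\sigma_B\le Ce^{2\beta}$ for all $\sigma$; for $\sigma\in B$, condition on the first step. Put $t:=\lceil2Ce^{2\beta}\rceil$. Markov's inequality and the Markov property give $\Prob(\tau_B^\sigma>kt)\le2^{-k}$ for all $k\in\mathbb N$. Take $k=\lfloor e^{\beta(2+\epsilon)}/t\rfloor$.
\end{proof}

\subsection{Prefactor and exponential law: proof of the main results}\label{sub:pref}

In this subsection $\xi=\one$, $B=\Xs$ and $T:=\tau^\one_{\Xs}$. Put $\bar u:=\kappa e^{-\beta\Gamma}u$. By Lemma \ref{lem:green} and Theorem \ref{thm:meta}, $0\le\bar u\le\bar u(\one)\le C$. For neighbors $\sigma,\eta$ we have
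\begin{equation}\label{eq:edge}
c(\sigma,\eta)\,u(\sigma)=e^{-\beta(\max\{H(\sigma),H(\eta)\}-\Gamma)}\,\bar u(\sigma),
\end{equation}
which is $o(1)$ if either of them has energy above $\Gamma$.

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:gate}]
The left side of \eqref{eq:edge} equals $G(\sigma)P(\sigma,\eta)$, the expected number of jumps from $\sigma$ to $\eta$ up to time $T$. So, with probability tending to one, the chain stays at energy at most $\Gamma$ up to time $T$. By Lemma \ref{lem:cut} it then visits $\W$ before time $T$. It remains to note that $T\le\tau^\one_\bs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pref} and of Theorem \ref{thm:time}(a)--(d)]
By Lemma \ref{lem:grow} and \eqref{eq:osc},
\[
\bar u=\bar u(\one)+o(1)\ \text{ on }\mathcal P,\qquad \bar u=o(1)\ \text{ on }\mathcal Q .
\]
Apply \eqref{eq:flux} to $\mathcal U=\{w\}$, where $w\in\W$. By Lemma \ref{lem:nbrs} and \eqref{eq:edge},
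\[
\bar u(w)-\bar u(\one)+\nu(w)\,\bar u(w)=o(1),\qquad\text{that is,}\qquad \bar u(w)=\frac{\bar u(\one)}{1+\nu(w)}+o(1).
\]
Now apply \eqref{eq:flux} to $\mathcal U=\mathcal A$. By Lemma \ref{lem:cut} and \eqref{eq:edge}, only the pairs of neighbors in $\mathcal P\times\W$ contribute in the limit. By Lemma \ref{lem:nbrs},
\[
1=\sum_{w\in\W}\bigl[\bar u(\one)-\bar u(w)\bigr]+o(1)=\Theta\,\bar u(\one)+o(1).
\]
Let $N$ be the number of visits to $\one$ at times $0\le t<T$. Since $H(\one)=0$, we have shown that
\begin{equation}\label{eq:N}
\E N=u(\one)=(1+o(1))\,\frac{e^{\beta\Gamma}}{\kappa\Theta}.
\end{equation}

Next, $T-N\ge0$ and $\E(T-N)=\sum_{\sigma\ne\one}e^{-\beta H(\sigma)}u(\sigma)$. A term with $H(\sigma)>0$ is $o(u(\one))$, because $u\le u(\one)$. A term with $H(\sigma)\le0$ is at most $Ce^{2\beta}$ by \eqref{eq:low} and \eqref{eq:osc}, so it is also $o(u(\one))$. Hence
\[
\E|T-N|=o(\E N).
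\]
Together with \eqref{eq:N}, this proves Theorem \ref{thm:pref} and (c).

By the strong Markov property $N$ is geometric, and its mean diverges. So $N/\E N$ converges in distribution to ${\rm Exp}(1)$, and the last display transfers this limit to $T/\E T$. This proves (d), and (a) follows from (c) and (d).

The lower bound in (b) follows from (a), since $\tau^\one_\bs\ge T$. The upper bound follows from Markov's inequality, since $\E\tau^\one_\bs\le Ce^{\beta\Gamma'}$ by \eqref{eq:mean} and Theorem \ref{thm:comp}.
\end{proof}

\subsection{Spectral gap and mixing time: proof of the main results}\label{sub:mix}

We use two facts valid for every finite irreducible reversible chain \cite[Chapters 12--13]{LP}. First,
\[
\rho_\beta=\min_{f\text{ non-constant}}\frac{\mathcal E(f)}{{\rm Var}_\mu f},\qquad
\mathcal E(f):=\frac12\sum_{\sigma,\eta}\mu(\sigma)P(\sigma,\eta)[f(\sigma)-f(\eta)]^2 .
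\]
Second, if $\lambda$ is the largest modulus of an eigenvalue of $P$ other than $1$, then
\begin{equation}\label{eq:tv}
\|P^t(\sigma,\cdot)-\mu\|_{\rm TV}\le\lambda^t/\min_\eta\mu(\eta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:time}(e)]
Fix $\bs\in\Xs$.

\emph{Spectral gap.} For neighbors, $[f(\sigma)-f(\eta)]^2\le Z\mathcal E(f)/c(\sigma,\eta)$. Summing the increments of $f$ along a self-avoiding path of least height gives $[f(\sigma)-f(\bs)]^2\le CZe^{\beta\Phi(\sigma,\bs)}\mathcal E(f)$ for every $\sigma$. By Theorem \ref{thm:comp},
\[
{\rm Var}_\mu f\le\sum_\sigma\mu(\sigma)[f(\sigma)-f(\bs)]^2\le Ce^{\beta\Gamma'}\mathcal E(f),
\]
which is the lower bound.

For the upper bound, let $\mathcal C:=\{\sigma:\Phi(\sigma,\bs)<H(\bs)+\Gamma'\}$. The only stable state in $\mathcal C$ is $\bs$. Let $\mathcal O$ be the set of configurations outside $\mathcal C$ with a neighbor in $\mathcal C$. On $\mathcal O$ we have $H\ge H(\bs)+\Gamma'$, so $\mu(\mathcal O)\le Ce^{-\beta\Gamma'}\mu(\bs)$. The indicator $f$ of $\mathcal C$ satisfies $\mathcal E(f)\le\mu(\mathcal O)$ and ${\rm Var}_\mu f\ge\mu(\bs)^2\ge|\X|^{-2}$. Hence $\rho_\beta\le Ce^{-\beta\Gamma'}$.

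\emph{Mixing time for $\epsilon<\epsilon_q$.} Since $P(\sigma,\sigma)\ge1/q$, all eigenvalues are at least $2/q-1$. So $1-\lambda\ge\min\{\rho_\beta,2/q\}$, and \eqref{eq:tv} gives $t^{\rm mix}_\beta(\epsilon)\le C\beta e^{\beta\Gamma'}$ for large $\beta$.

For the lower bound, stationarity of $\mu$ gives
\begin{equation}\label{eq:stat}
P^t(\bs,\eta)\le\mu(\eta)/\mu(\bs)\qquad\text{for all $t$ and $\eta$}.
\end{equation}
To leave $\mathcal C$ the chain must visit $\mathcal O$. Hence $P^t(\bs,\X\setminus\mathcal C)\le t\mu(\mathcal O)/\mu(\bs)=o(1)$, uniformly in $t\le e^{\beta(\Gamma'-\delta)}$. Since $\mu(\X\setminus\mathcal C)\to\epsilon_q$, the distance from equilibrium at all these times is at least $\epsilon_q-o(1)$.

\emph{Mixing time for $\epsilon>\epsilon_q$.} By (a), $P^t(\one,\Xs)=o(1)$ uniformly in $t\le e^{\beta(\Gamma-\delta)}$, while $\mu(\Xs)\to1$. This gives the lower bound.

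Now let $t=\lceil e^{\beta(\Gamma+\delta)}\rceil$ and $\sigma\in\X$. By \eqref{eq:mean} and Theorem \ref{thm:comp}, the chain started at $\sigma$ visits $\Xs$ by time $t$ with probability $1-o(1)$. The strong Markov property and \eqref{eq:stat} then give $P^t(\sigma,\Xs)=1-o(1)$. So some stable state has mass at least $\frac1{q-1}-o(1)$ under both $P^t(\sigma,\cdot)$ and $\mu$. The distance between these two measures is therefore at most $\epsilon_q+o(1)$.

As $\delta>0$ is arbitrary, both limits follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahn} J.~Ahn. Metastability of the three-state Potts model with asymmetrical external field. arXiv:2311.09950, 2023.

\bibitem{BGK} G.~Bet, A.~Gallo and S.~Kim. Metastability of the three-state Potts model with general interactions. \emph{Electron. J. Probab.} 28, article 112, 2023.

\bibitem{BGNzero} G.~Bet, A.~Gallo and F.~R. Nardi. Critical configurations and tube of typical trajectories for the Potts and Ising models with zero external field. \emph{J. Stat. Phys.} 184, 2021.

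\bibitem{BGNneg} G.~Bet, A.~Gallo and F.~R. Nardi. Metastability for the degenerate Potts model with negative external magnetic field under Glauber dynamics. \emph{J. Math. Phys.} 63, 2022. arXiv:2105.14335.

\bibitem{BGNpos} G.~Bet, A.~Gallo and F.~R. Nardi. Metastability for the degenerate Potts model with positive external magnetic field under Glauber dynamics. \emph{Stochastic Process. Appl.} 172, 104343, 2024.

\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein. Metastability and low lying spectra in reversible Markov chains. \emph{Comm. Math. Phys.} 228, 219--255, 2002.

\bibitem{BdH} A.~Bovier and F.~den Hollander. \emph{Metastability: A Potential-Theoretic Approach}. Springer, 2015.

\bibitem{BM} A.~Bovier and F.~Manzo. Metastability in Glauber dynamics in the low-temperature limit: beyond exponential asymptotics. \emph{J. Stat. Phys.} 107, 757--779, 2002.

\bibitem{CN} E.~N.~M. Cirillo and F.~R. Nardi. Relaxation height in energy landscapes: an application to multiple metastable states. \emph{J. Stat. Phys.} 150, 1080--1114, 2013.

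\bibitem{DM} A.~Dvoretzky and T.~Motzkin. A problem of arrangements. \emph{Duke Math. J.} 14, 305--313, 1947.

\bibitem{HS} R.~Holley and D.~Stroock. Simulated annealing via Sobolev inequalities. \emph{Comm. Math. Phys.} 115, 553--569, 1988.

\bibitem{KS} S.~Kim and I.~Seo. Approximation method to metastability: an application to non-reversible, two-dimensional Ising and Potts models without external fields. arXiv:2212.13746.

\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{MNOS} F.~Manzo, F.~R. Nardi, E.~Olivieri and E.~Scoppola. On the essential features of metastability: tunnelling time and critical configurations. \emph{J. Stat. Phys.} 115, 591--642, 2004.

\bibitem{NZ} F.~R. Nardi and A.~Zocca. Tunneling behavior of Ising and Potts models in the low-temperature regime. \emph{Stochastic Process. Appl.} 129, 4556--4575, 2019.

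\bibitem{NZB} F.~R. Nardi, A.~Zocca and S.~C. Borst. Hitting time asymptotics for hard-core interactions on grids. \emph{J. Stat. Phys.} 162, 522--576, 2016.

\bibitem{NS} E.~J. Neves and R.~H. Schonmann. Critical droplets and metastability for a Glauber dynamics at very low temperatures. \emph{Comm. Math. Phys.} 137, 209--230, 1991.

\bibitem{OV} E.~Olivieri and M.~E. Vares. \emph{Large Deviations and Metastability}. Cambridge University Press, 2005.

\end{thebibliography}
\end{document}
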